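\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\bar}[1]{\overline{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Homogenization of the infinity Poisson equation in periodic and random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\infty$-Laplace equation with a rapidly oscillating weight $a$ and a rapidly oscillating positive source $f$, which governs tug-of-war with a running payoff in a heterogeneous medium. Without the source, the equation is known to homogenize in stationary ergodic media. We first prove that, in any dimension and any periodic or stationary ergodic medium, the equation with source $f$ and weight $a+\theta f$ homogenizes for all but countably many $\theta$. The effective source is the average of $f$ along long geodesics, and no regularity of the effective norm is assumed. We then show that exceptions do occur: there is a smooth periodic medium in which the solutions have two different limits.
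\end{abstract}

\maketitle

\section{Introduction}

In tug-of-war, two players repeatedly toss a fair coin, and the winner moves a token a short distance. One player pays the other a running payoff at each step, and a terminal payoff when the token reaches the boundary. Peres, Schramm, Sheffield and Wilson \cite{PSSW} showed that, for a positive running payoff, the value converges as the step size vanishes to the solution of an $\infty$-Poisson equation; see \cite{AS,LW} for analytic treatments. When lengths are measured with a weight, as $a(x)|dx|$, the equation takes the form
\begin{equation}\label{eq:basic}
\Delta_\infty u-\nabla\log a\cdot\nabla u+af=0,\qquad\text{where }\ \Delta_\infty u:=\frac{\nabla u\cdot\nabla^2u\,\nabla u}{|\nabla u|^2}.
\end{equation}
It says that the slope $|\nabla u|/a$ decreases at rate $f$ as one moves up a gradient line of $u$. For $f=0$ it describes absolutely minimal Lipschitz extensions \cite{Ar,Je}.

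The homogenization problem asks whether the solutions converge when $a$ and $f$ are replaced by $a(x/\eps)$ and $f(x/\eps)$ and $\eps\to0$. For $f=0$ this is well understood. Briani, Garroni and Prinari \cite{BGP} computed the $\Gamma$-limit of the associated $L^\infty$ functional in periodic media. Armstrong and Souganidis \cite{ASo} proved convergence of absolute minimizers in stationary ergodic media, for a large class of convex Hamiltonians. Their proof uses the characterization of solutions by comparison with distance functions \cite{CEG}, which reduces the problem to the convergence of the weighted distance to a norm.

To our knowledge the problem has remained open for $f\neq0$, even in periodic media. There are two difficulties. First, the limiting norm no longer determines the answer. The gradient lines follow nearly minimizing geodesics, which may avoid most of the medium, and geodesics with the same direction may see different averages of $f$. Second, the limiting norm need not be smooth or strictly convex. Any effective operator is then discontinuous in the gradient, both in its second order part and in its source. The comparison principles of Crandall, Gunnarsson and Wang \cite{CGW} and of Morfe and Souganidis \cite{MS} handle such second order parts for norms that are $C^2$, strictly convex, polyhedral or planar. In dimensions three and higher a limiting norm need not be of any of these types.

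In this paper we show that homogenization holds generically, but not always. We place a given medium in the family of weights $a+\theta f$, and prove that for all $\theta$ outside a countable set the solutions converge, on every domain and for all boundary data, to the unique viscosity solution of an explicit effective equation. Raising $\theta$ makes geodesics avoid large values of $f$, so the effective source is monotone in $\theta$. This lets us compare a subsolution at one value of $\theta$ with a supersolution at a slightly smaller value. In the other direction, we construct a smooth periodic medium for which the solutions do not converge. Failure of homogenization is known for nonconvex Hamilton--Jacobi equations, in periodic media without coercivity \cite{Ca} and in random media \cite{Zi}. In our example the underlying Hamiltonian $|p|/a$ is convex, coercive and periodic.

\section{Main results}\label{sec:main}

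Let $d\geq2$, and let $a,f\in C^\infty(\R^d)$ satisfy $\Lambda^{-1}\leq a,f\leq\Lambda$. We set $M=2\Lambda^2$. For $t\in[0,1]$ let $a_t=a+tf$ and
\[
\rho_{\eps,t}(x,y)=\inf_\gamma\int a_t(\gamma/\eps)\,|\gamma'|,
\]
where the infimum is over Lipschitz curves in $\R^d$ from $x$ to $y$. Our only structural assumption is that there are norms $N_t$ on $\R^d$ such that, for each $t\in[0,1]$,
\begin{equation}\label{eq:shape}
\rho_{\eps,t}(x,y)\longrightarrow N_t(x-y)\quad\text{locally uniformly as }\eps\to0.
\end{equation}
This holds if $(a,f)$ is periodic. It holds almost surely, with deterministic norms, if $(a,f)$ is a stationary ergodic random field with a deterministic modulus of continuity. Indeed, for each fixed $t$ this is a consequence of the subadditive ergodic theorem (see \cite[Section 4.1]{ASo}, with the Hamiltonian $|p|/a_t$), and it suffices to consider rational $t$ because $\rho_{\eps,t}(x,y)$ is locally Lipschitz in $(t,x,y)$, uniformly in $\eps$. We write $H_t$ for the dual norm of $N_t$. Both norms depend continuously on $t$.

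Let $\Omega\subset\R^d$ be open and bounded, let $g\in C(\partial\Omega)$, and let $\theta\in[0,1]$. We consider
\begin{equation}\label{eq:eps}
\left\{\begin{aligned}
\Delta_\infty u_\eps-\tfrac1\eps(\nabla\log a_\theta)(\tfrac x\eps)\cdot\nabla u_\eps+(a_\theta f)(\tfrac x\eps)&=0&&\text{in }\Omega\\
u_\eps&=g&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
We check in Section \ref{sec:max} that \eqref{eq:eps} has a unique viscosity solution $u_\eps\in C(\bar\Omega)$.

To guess the limit, consider a curve of unit length for $\rho_{\eps,\theta}$. Let $\zeta$ be its displacement and $\alpha$ the integral of $f(\cdot/\eps)$ along it. Its length for $\rho_{\eps,t}$ is $1+(t-\theta)\alpha$. In the limit, $(\zeta,\alpha)$ therefore lies in the compact set
\[
K_\theta=\big\{(\zeta,\alpha)\in\R^d\times[M^{-1},M]\,:\,N_t(\zeta)\leq1+(t-\theta)\alpha\ \text{ for all }t\in[0,1]\big\}.
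\]
The curves of steepest ascent for the function $p\cdot x$ correspond to
\[
K_\theta(p)=\{(\zeta,\alpha)\in K_\theta\,:\,p\cdot\zeta=H_\theta(p)\}.
\]
The slope should decrease at rate $\alpha$ along these curves, which leads to
\begin{equation}\label{eq:eff}
\zeta\cdot\nabla^2u\,\zeta+\alpha=0,\qquad(\zeta,\alpha)\in K_\theta(\nabla u).
\end{equation}

\begin{definition}\label{def:eff}
A function $u\in C(\Omega)$ is a \emph{subsolution} of \eqref{eq:eff} if, whenever $\phi\in C^2(\Omega)$ and $u-\phi$ has a local maximum at $x$, some $(\zeta,\alpha)\in K_\theta(\nabla\phi(x))$ satisfies $\zeta\cdot\nabla^2\phi(x)\zeta+\alpha\geq0$. It is a \emph{supersolution} if, whenever $u-\phi$ has a local minimum at $x$, some $(\zeta,\alpha)\in K_\theta(\nabla\phi(x))$ satisfies $\zeta\cdot\nabla^2\phi(x)\zeta+\alpha\leq0$. It is a \emph{viscosity solution} if it is both.
\end{definition}

\begin{theorem}\label{thm:main}
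Assume \eqref{eq:shape}. There is an at most countable set $E\subset(0,1)$, depending only on $\Lambda$ and the norms $N_t$, with the following property. For every $\theta\in(0,1)\setminus E$, every bounded open $\Omega$ and every $g\in C(\partial\Omega)$, equation \eqref{eq:eff} has a unique viscosity solution $u\in C(\bar\Omega)$ with $u=g$ on $\partial\Omega$, and
\[
u_\eps\longrightarrow u\quad\text{uniformly on }\bar\Omega\text{ as }\eps\to0.
\]
Moreover, $\theta\notin E$ if for each $p\neq0$ all pairs in $K_\theta(p)$ have the same component $\alpha$.
\end{theorem}

In a stationary ergodic medium, $E$ and $u$ are thus deterministic and the convergence is almost sure. For periodic media we also obtain genericity in the sense of Baire.

\begin{corollary}\label{cor:generic}
Give the set of pairs $(a,f)$ of positive, smooth, $\Z^d$-periodic functions the $C^\infty$ topology. For a residual set of pairs, the solutions of \eqref{eq:eps} with $\theta=0$ converge uniformly as $\eps\to0$, for every $\Omega$ and $g$.
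\end{corollary}

Our second theorem shows that some media must be excluded.

\begin{theorem}\label{thm:fail}
For every $d\geq2$ there are positive, smooth, $\Z^d$-periodic functions $a$ and $f$, a number $L>0$, and a sequence $\eps_n\to0$, such that the following holds. If $\theta=0$, $\Omega$ is the unit ball and $g(x)=Lx_1$, then, uniformly on $\bar\Omega$,
\[
u_{\eps_{2n}}\longrightarrow Lx_1+\tfrac12(1-|x|^2)\qquad\text{and}\qquad u_{\eps_{2n+1}}\longrightarrow Lx_1+1-|x|^2.
\]
The weight $a$ can be taken arbitrarily close to $1$ in $C^\infty$.
\end{theorem}

\begin{remark}
The example has $f\leq2a$, so Theorem \ref{thm:main} applies to the pair $(a-f/4,f)$. For this pair $1/4\in E$.
\end{remark}

\begin{remark}
Let $\theta\in(0,1)$ and $p\neq0$. If $(\zeta,\alpha)\in K_\theta(p)$, then $q\cdot\zeta\leq H_t(q)(1+(t-\theta)\alpha)$ for all $(q,t)$, with equality at $(p,\theta)$. Hence, wherever $H$ is differentiable in both variables, \eqref{eq:eff} reads
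\[
\nabla H_\theta(\nabla u)\cdot\nabla^2u\,\nabla H_\theta(\nabla u)=\partial_\theta\log H_\theta(\nabla u).
\]
The left side is the normalized Aronsson operator of the effective Hamiltonian of \cite{ASo}. The effective source depends on the direction of $\nabla u$.
\end{remark}

\begin{remark}
Reading averages along geodesics from derivatives of the limiting norm is an old idea in first-passage percolation \cite{HW,Ba}, and it underlies the generic uniqueness of minimizing measures \cite{Ma}. Countable exceptional sets also appear in the work of Armstrong and Smart \cite{AS}, who prove uniqueness for $-\Delta_\infty u=f+c$ for all but countably many constants $c$.
\end{remark}

\subsection{Outline}
Section \ref{sec:max} gives the well-posedness of \eqref{eq:eps} and estimates that are uniform in $\eps$. In Section \ref{sec:cons} we show that every limit point of $u_\eps$ solves \eqref{eq:eff}. Section \ref{sec:proof} contains the comparison principle for \eqref{eq:eff} and the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:generic}. Theorem \ref{thm:fail} is proved in Section \ref{sec:example}, and Section \ref{sec:conc} lists some remaining questions. The letters $C,c$ stand for positive constants that are not always the same.

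\section{The maximum principle}\label{sec:max}

Fix $\eps$ and $\theta$, and write $w=a_\theta(\cdot/\eps)$ and $\rho=\rho_{\eps,\theta}$. Then $\rho$ is a complete Riemannian distance, and $\Lambda^{-1}|x-y|\leq\rho(x,y)\leq2\Lambda|x-y|$. We set
\begin{equation}\label{eq:op}
\Delta^w_\infty\phi:=\frac{\Delta_\infty\phi-\nabla\log w\cdot\nabla\phi}{w^2}=\frac{\nabla\phi}{w|\nabla\phi|}\cdot\nabla\Big(\frac{|\nabla\phi|}{w}\Big).
\end{equation}
For a continuous function $k$ with $|k|\leq M/2$ we consider
\begin{equation}\label{eq:k}
\Delta^w_\infty u+k=0.
\end{equation}
An upper semicontinuous $u$ is a subsolution of \eqref{eq:k} if $\Delta^w_\infty\phi+k\geq0$ at every local maximum of $u-\phi$, for $\phi\in C^2$. Where $\nabla\phi=0$, we take $\Delta_\infty\phi$ to be the largest eigenvalue of $\nabla^2\phi$. A function $v$ is a supersolution if $-v$ is a subsolution with source $-k$. The equation in \eqref{eq:eps} is \eqref{eq:k} with
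\[
k=k_\eps:=(f/a_\theta)(\cdot/\eps),\qquad M^{-1}\leq k_\eps\leq M/2.
\]

We begin with comparison with quadratic functions of the distance, as in \cite{PSSW}. The cut locus is avoided by Calabi's argument \cite{Cal}.

\begin{lemma}\label{lem:cone}
Let $V$ be open and bounded, let $y\notin V$, and let $u\in C(\bar V)$ be a subsolution of \eqref{eq:k} in $V$. Let $P(r)=\beta r-Fr^2/2$, and assume that $k<F$ and $P'(\rho(\cdot,y))>0$ in $V$. Then $u-P(\rho(\cdot,y))$ attains its maximum over $\bar V$ on $\partial V$.
\end{lemma}

\begin{proof}
Suppose the maximum is attained at $z\in V$. On a minimizing geodesic from $y$ to $z$, choose $y'\neq z$ so close to $z$ that $\tilde\rho=\rho(\cdot,y')+\rho(y',y)$ is smooth near $z$. We have $\tilde\rho\geq\rho(\cdot,y)$, with equality at $z$, and $P$ is increasing near $\rho(z,y)$. So $u-P(\tilde\rho)$ has a local maximum at $z$. Since $|\nabla\tilde\rho|=w$, formula \eqref{eq:op} gives $\Delta^w_\infty P(\tilde\rho)=-F$. Hence $k(z)\geq F$, a contradiction.
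\end{proof}

\begin{theorem}\label{thm:wellposed}
If $u$ and $v$ are a bounded subsolution and supersolution of \eqref{eq:k} with $k=k_\eps$, semicontinuous on $\bar\Omega$, and $u\leq v$ on $\partial\Omega$, then $u\leq v$. Problem \eqref{eq:eps} has a unique solution $u_\eps\in C(\bar\Omega)$. For fixed $\Omega$ and $g$, these solutions are bounded and equicontinuous, with bounds that depend on $\eps$, $\theta$, $a$ and $f$ only through $\Lambda$.
\end{theorem}

\begin{proof}
Suppose $\max(u-v)>0$. For small $\lambda>0$, the function $\tilde v=(1+\lambda)v$ is a supersolution with source $(1+\lambda)k_\eps$, and $\max_{\bar\Omega}(u-\tilde v)>\max_{\partial\Omega}(u-\tilde v)$. Let $(x_j,y_j)$ maximize $u(x)-\tilde v(y)-j|x-y|^4$. Then $j|x_j-y_j|^4\to0$, and $x_j,y_j\in\Omega$ for large $j$. We have $x_j\neq y_j$, since otherwise $\tilde v$ is touched from below by a function with zero gradient and Hessian, contrary to $k_\eps>0$. The theorem on sums \cite[Theorem 3.2]{CIL} provides limiting jets $(p_j,X_j)$ of $u$ and $(p_j,Y_j)$ of $\tilde v$ with $X_j\leq Y_j$ and $|p_j|=4j|x_j-y_j|^3$. Subtracting the two viscosity inequalities, each multiplied by $w^2$, gives
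\[
(1+\lambda)(w^2k_\eps)(y_j)-(w^2k_\eps)(x_j)\leq C_\eps|x_j-y_j||p_j|\longrightarrow0,
\]
which is impossible. This proves comparison.

Existence now follows from Perron's method \cite[Sections 4 and 9]{CIL}. As barriers at $y\in\partial\Omega$ we use $g(y)\pm\big(\eta+A(1-e^{-B|x-y|})\big)$, where $\eta>0$, $B>\max_{\bar\Omega}|\nabla\log w|$, and $A$ is large.

For the uniform estimate, let $\eta>0$ and $R=2\Lambda\operatorname{diam}\Omega$. Choose $\beta>2MR$ such that $|g(x)-g(y)|\leq\eta+\beta|x-y|/(2\Lambda)$ on $\partial\Omega$. On $[0,R]$ the function $P(r)=\beta r-Mr^2/2$ satisfies $P'>0$ and $\beta r/2\leq P\leq\beta r$. Lemma \ref{lem:cone}, applied to $\pm u_\eps$, gives
\[
|u_\eps(x)-g(y)|\leq\eta+\beta\rho(x,y)\qquad\text{for }x\in\bar\Omega,\ y\in\partial\Omega.
\]
For $y\in\Omega$, we apply the lemma again in $\Omega\setminus\{y\}$, with $2\beta$ in place of $\beta$. This yields $|u_\eps(x)-u_\eps(y)|\leq\eta+4\Lambda\beta|x-y|$ for all $x,y\in\bar\Omega$.
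\end{proof}

\section{Consistency}\label{sec:cons}

We do not use correctors. We pass to the limit along curves of steepest ascent instead. For $k=0$ such curves are classical \cite{Cr}. We construct them with the device, due to Armstrong and Smart \cite{AS}, of maximizing $u$ over small balls.

\begin{lemma}\label{lem:path}
Let $u\in C(\Omega)$ be a subsolution of \eqref{eq:k}. Let $x,y\in\Omega$ be distinct, with
\[
s:=\frac{u(x)-u(y)}{\rho(x,y)}>0.
\]
Let $T>0$ be such that the closed $\rho$-ball of radius $\rho(x,y)+T$ about $x$ lies in $\Omega$. Assume that $k\leq0$ or that $MT<s$. Then there is a curve $\gamma:[0,T]\to\Omega$, $1$-Lipschitz for $\rho$, such that $\rho(\gamma(0),x)\leq\rho(x,y)$ and
\begin{equation}\label{eq:path}
u(\gamma(r))-u(\gamma(0))\geq sr-\int_0^r\!\!\int_0^{r'}k(\gamma(r''))\,dr''dr'\qquad\text{for }0\leq r\leq T.
\end{equation}
\end{lemma}

\begin{proof}
Let $h=\rho(x,y)/n$ with $n$ large, and let $B_h(z)$ be the closed $\rho$-ball. Define
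\[
U(z)=\max_{B_h(z)}u,\qquad S^+(z)=\frac1h\Big(\max_{B_h(z)}U-U(z)\Big),\qquad S^-(z)=\frac1h\Big(U(z)-\min_{B_h(z)}U\Big).
\]
We claim that, if $B_{2h}(z)\subset\Omega$,
\begin{equation}\label{eq:disc}
S^-(z)\geq3Mh\quad\Longrightarrow\quad S^+(z)\geq S^-(z)-h\max_{B_{2h}(z)}k.
\end{equation}
To see this, let $m_i=\max_{B_{ih}(z)}u$ for $i=0,1,2$. Since $\rho$ is a length metric, $hS^+(z)=m_2-m_1$ and $hS^-(z)\leq m_1-m_0$. Take any $F$ with $\max_{B_{2h}(z)}k<F<M$, and set
\[
\beta=\max\Big\{\frac{m_2-m_0}{2h}+Fh,\ 2Mh\Big\},\qquad P(r)=\beta r-\frac F2r^2.
\]
Then $P'>0$ on $[0,2h]$ and $P(2h)\geq m_2-m_0$. Lemma \ref{lem:cone}, in the punctured open ball of radius $2h$, gives $m_1-m_0\leq P(h)$. If $\beta=2Mh$ then $P(h)<3Mh^2$, contrary to $S^-(z)\geq3Mh$. So $\beta$ is the first entry of the maximum, and $m_1-m_0\leq P(h)$ becomes $m_2-m_1\geq m_1-m_0-Fh^2$. This proves \eqref{eq:disc}.

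Divide a minimizing geodesic from $y$ to $x$ into $n$ steps of length $h$. Since $U(x)-U(y)\to u(x)-u(y)$ as $n\to\infty$, one of the division points, $z_0$, has $S^-(z_0)\geq s-o(1)$. Let $z_{j+1}$ maximize $U$ over $B_h(z_j)$, so that $S^-(z_{j+1})\geq S^+(z_j)$. By induction and \eqref{eq:disc},
\[
\frac{U(z_{j+1})-U(z_j)}h=S^+(z_j)\geq s-o(1)-h\sum_{i=0}^j\max_{B_{2h}(z_i)}k\qquad\text{for }jh\leq T.
\]
The induction continues because, under either assumption, the right side stays above a positive constant, and so above $3Mh$. We sum over $j$, and join the points $z_j$ by geodesics, each traversed in time $h$. A subsequence of these curves converges uniformly, and the limit satisfies \eqref{eq:path}.
\end{proof}

\begin{theorem}\label{thm:cons}
Assume \eqref{eq:shape} and let $\theta\in(0,1)$. If $u_\eps\to u$ uniformly along a sequence $\eps\to0$, then $u$ is a viscosity solution of \eqref{eq:eff}.
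\end{theorem}

\begin{proof}
Write $N=N_\theta$ and $H=H_\theta$. Let $\sigma\in\{1,-1\}$, suppose $\sigma u-\phi$ has a local maximum at $x_0\in\Omega$, and set $p=\nabla\phi(x_0)$ and $X=\nabla^2\phi(x_0)$. Since $K_\theta$ is invariant under $\zeta\mapsto-\zeta$, it is enough to find $(\zeta,\alpha)\in K_\theta(p)$ with
\begin{equation}\label{eq:goal}
\zeta\cdot X\zeta+\sigma\alpha\geq0.
\end{equation}
If $p=0$ and $\sigma=1$, we take $(\zeta,\alpha)=(0,M^{-1})$. In the other cases we apply Lemma \ref{lem:path} to $\sigma u_\eps$, which is a subsolution with source $\sigma k_\eps$.

If $p\neq0$, choose $\xi$ with $N(\xi)=1$ and $p\cdot\xi=H(p)$, and take $x=x_0$ and $y=x_0-\tau\xi$. For small $\tau>0$,
\[
\sigma u(x)-\sigma u(y)\geq\phi(x)-\phi(y)\geq\tau H(p)-C\tau^2.
\]
By \eqref{eq:shape}, the number $s$ in the lemma is at least $H(p)-C\tau-o(1)$ as $\eps\to0$. If $p=0$ and $\sigma=-1$, we note that $u_\eps$ is not constant on any open set, since $k_\eps>0$. So there are $x,y$ within $\eps$ of $x_0$ with $s>0=H(p)$, and in this case the source is negative. In both cases the lemma applies with a small $T>0$ that does not depend on $\eps$ or $\tau$.

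Let $\gamma_\eps$ be the resulting curve, and let $A_\eps(r)=\int_0^rk_\eps(\gamma_\eps)$. We have $a_t(\cdot/\eps)=(1+(t-\theta)k_\eps)w$ and $w(\gamma_\eps)|\gamma_\eps'|\leq1$, so
\[
\rho_{\eps,t}(\gamma_\eps(0),\gamma_\eps(r))\leq r+(t-\theta)A_\eps(r)\qquad\text{for all }t\in[0,1].
\]
Send $\eps\to0$, and then $\tau\to0$, along subsequences. We obtain Lipschitz limits $\gamma$ and $A$ with $\gamma(0)=x_0$, such that
\[
(\zeta(r),\alpha(r)):=\Big(\frac{\gamma(r)-x_0}r,\frac{A(r)}r\Big)\in K_\theta\qquad\text{for }0<r\leq T.
\]
By \eqref{eq:path}, for small $r$,
\[
\phi(\gamma(r))-\phi(x_0)\geq\sigma u(\gamma(r))-\sigma u(x_0)\geq H(p)r-\int_0^r\sigma\alpha(r')\,r'\,dr'.
\]
Expanding $\phi$ to second order gives
\begin{equation}\label{eq:taylor}
\zeta(r)\cdot X\zeta(r)+\frac2{r^2}\int_0^r\sigma\alpha(r')\,r'\,dr'+o(1)\geq\frac2r\big(H(p)-p\cdot\zeta(r)\big)\geq0
\end{equation}
as $r\to0$, where the last inequality holds because $N(\zeta(r))\leq1$. The left side is bounded, so $p\cdot\zeta(r)\to H(p)$.

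Choose $r_j\to0$ such that $(\zeta(r_j),\alpha(r_j))$ converges to a pair $(\zeta,\alpha)$ with $\sigma\alpha=\limsup_{r\to0}\sigma\alpha(r)$. Then $(\zeta,\alpha)\in K_\theta(p)$. The second term in \eqref{eq:taylor} is a weighted average of $\sigma\alpha(r')$, so it is at most $\sigma\alpha+o(1)$. This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of homogenization}\label{sec:proof}

It remains to prove uniqueness for \eqref{eq:eff}. We treat the discontinuities of the source in Lemma \ref{lem:mono}, and those of the second order part in Lemma \ref{lem:penalty}.

\begin{lemma}\label{lem:mono}
Let $\theta'<\theta$ and $p\neq0$. If $(\zeta,\alpha)\in K_\theta(p)$ and $(\zeta',\alpha')\in K_{\theta'}(p)$, then $\alpha\leq\alpha'$.
\end{lemma}

\begin{proof}
Let $h=\theta-\theta'$. By the definition of these sets,
\begin{align*}
H_\theta(p)&=p\cdot\zeta\leq H_{\theta'}(p)N_{\theta'}(\zeta)\leq H_{\theta'}(p)(1-h\alpha),\\
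H_{\theta'}(p)&=p\cdot\zeta'\leq H_\theta(p)N_\theta(\zeta')\leq H_\theta(p)(1+h\alpha').
\end{align*}
Hence $1\leq(1-h\alpha)(1+h\alpha')\leq1+h(\alpha'-\alpha)$.
\end{proof}

If $H$ is the dual of a norm $N$, its subdifferential is $\partial H(p)=\{\zeta:N(\zeta)\leq1,\ p\cdot\zeta=H(p)\}$. Ishii's method \cite{Is} for operators that are discontinuous in the gradient uses a penalization whose Hessian vanishes along such faces. For special norms it is built by mollification in \cite{CGW,MS}. We only need the Hessian to be small along the faces, and this can be arranged for every norm.

\begin{lemma}\label{lem:penalty}
Let $H$ be a norm on $\R^d$. There is $C>0$ such that for all $\kappa,\eta>0$ there exists $\Psi\in C^\infty(\R^d)$ with $\Psi(0)\leq0$, $\Psi(z)\geq|z|^2/(4\kappa)-C\kappa$, and
\begin{equation}\label{eq:flat}
(\zeta-\zeta')\cdot\nabla^2\Psi(z)(\zeta-\zeta')\leq\eta\qquad\text{for all }z\in\R^d\text{ and }\zeta,\zeta'\in\partial H(\nabla\Psi(z)).
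\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be the Lipschitz constant of $H$, let $\chi$ be the standard Gaussian density, and let $\chi_\beta=\beta^{-d}\chi(\cdot/\beta)$ for $\beta\in(0,1)$. Define
\[
G(p)=\kappa\,(H*\chi_\beta)(p)+\frac\kappa2|p|^2,
\]
and let $\Psi$ be the Legendre transform of $G$. The bounds on $\Psi$ follow from $0\leq G\leq\kappa(|p|^2+C)$. Since $G$ is smooth and $\nabla^2G\geq\kappa I$, the function $\Psi$ is smooth and $\nabla^2\Psi(z)=\nabla^2G(p)^{-1}$ for $p=\nabla\Psi(z)$. So the left side of \eqref{eq:flat} equals
\begin{equation}\label{eq:ratio}
\max_{|e|=1}\frac{((\zeta-\zeta')\cdot e)^2}{\partial_{ee}G(p)}.
\end{equation}
Let $\delta=\sqrt{\kappa\eta}$. If $|(\zeta-\zeta')\cdot e|\leq\delta$, the ratio is at most $\eta$.

Otherwise we may assume $(\zeta-\zeta')\cdot e>\delta$. The function $\ell(y)=H(p+\beta y)/\beta$ is convex and $R$-Lipschitz, and $\zeta,\zeta'\in\partial\ell(0)$. With $T=(4R+1)/\delta$, it follows that
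\[
\ell(y+Te)+\ell(y-Te)-2\ell(y)\geq T\delta-4R=1\qquad\text{for }|y|\leq1.
\]
We integrate over the unit ball. On the left we get the integral, against the nonnegative measure $\mu=\partial_{ee}\ell$, of a function that is bounded by $T^2$ and supported in the ball of radius $T+1$. Hence $\int\chi\,d\mu\geq c$, where $c>0$ depends only on $d$, $R$ and $\delta$. Therefore
\[
\partial_{ee}G(p)\geq\frac\kappa\beta\int\chi\,d\mu\geq\frac{c\kappa}\beta.
\]
The ratio in \eqref{eq:ratio} is then at most $4R^2\beta/(c\kappa)$, which is below $\eta$ once $\beta$ is small.
\end{proof}

\begin{theorem}[One-sided comparison]\label{thm:comp}
Let $\theta_n'<\theta_n$ be sequences in $(0,1)$ that both converge to $\theta\in(0,1)$. Let $u_n\in C(\bar\Omega)$ be a subsolution of \eqref{eq:eff} with parameter $\theta_n$, and let $v_n\in C(\bar\Omega)$ be a supersolution with parameter $\theta_n'$. If $u_n\to u$ and $v_n\to v$ uniformly, then
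\[
\max_{\bar\Omega}(u-v)=\max_{\partial\Omega}(u-v).
\]
The same is true for $\theta_n'=\theta_n=\theta$, provided $\alpha$ is constant on $K_\theta(p)$ for each $p\neq0$.
\end{theorem}

\begin{proof}
Suppose not. Choose $\lambda>0$ such that $\tilde v=(1+\lambda)v$ satisfies
\[
m:=\max_{\bar\Omega}(u-\tilde v)>\max_{\partial\Omega}(u-\tilde v).
\]
For $\kappa\in(0,1)$, let $\Psi$ be given by Lemma \ref{lem:penalty} with $H=H_\theta$ and $\eta=\lambda/(2M)$. The maximum of $u(x)-\tilde v(y)-\Psi(x-y)$ over $\bar\Omega\times\bar\Omega$ is at least $m$. So every maximizer satisfies $|x-y|^2\leq C\kappa$ and $u(x)-\tilde v(y)\geq m-C\kappa$. By uniform continuity, we can fix $\kappa$ so small that all maximizers lie in $\Omega\times\Omega$.

Let $\tilde v_n=(1+\lambda)v_n$, and let $(x_n,y_n)$ maximize $u_n(x)-\tilde v_n(y)-\Psi(x-y)$. Then $x_n,y_n\in\Omega$ for large $n$. Set $z_n=x_n-y_n$ and $p_n=\nabla\Psi(z_n)$. By \cite[Theorem 3.2]{CIL} there are a limiting superjet $(p_n,X_n)$ of $u_n$ at $x_n$ and a limiting subjet $(p_n,Y_n)$ of $\tilde v_n$ at $y_n$ such that
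\begin{equation}\label{eq:sums}
\zeta\cdot X_n\zeta-\zeta'\cdot Y_n\zeta'\leq(\zeta-\zeta')\cdot\nabla^2\Psi(z_n)(\zeta-\zeta')+\tfrac1n(|\zeta|^2+|\zeta'|^2)
\end{equation}
for all $\zeta,\zeta'$. The map $p\mapsto K_t(p)$ has closed graph, takes values in a compact set, and is unchanged when $p$ is multiplied by a positive number. So Definition \ref{def:eff} extends to limiting jets, and there are $(\zeta_n,\alpha_n)\in K_{\theta_n}(p_n)$ and $(\zeta_n',\alpha_n')\in K_{\theta_n'}(p_n)$ with
\[
\zeta_n\cdot X_n\zeta_n+\alpha_n\geq0\geq\zeta_n'\cdot Y_n\zeta_n'+(1+\lambda)\alpha_n'.
\]
If $p_n\neq0$, then $\alpha_n\leq\alpha_n'$, by Lemma \ref{lem:mono} or by the assumption in the last sentence of the theorem. Therefore
\begin{equation}\label{eq:gain}
\zeta_n\cdot X_n\zeta_n-\zeta_n'\cdot Y_n\zeta_n'\geq\lambda/M.
\end{equation}
If $p_n=0$, we replace $\zeta_n$ by $0$, and \eqref{eq:gain} holds again. In either case $\zeta_n\in\partial H_{\theta_n}(p_n)$ and $\zeta_n'\in\partial H_{\theta_n'}(p_n)$.

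Along a subsequence, $(z_n,\zeta_n,\zeta_n')\to(z,\zeta,\zeta')$, where $\zeta,\zeta'\in\partial H_\theta(\nabla\Psi(z))$ because the norms are continuous in $t$. Now \eqref{eq:flat}, \eqref{eq:sums} and \eqref{eq:gain} give $\lambda/M\leq\eta$, a contradiction.
\end{proof}

We call $(V,g,x)$ a \emph{rational triple} if $V$ is a finite union of open balls with rational centers and radii, $g$ is a polynomial with rational coefficients, and $x\in V$ is a rational point. Suppose $u,v\in C(\bar\Omega)$ satisfy $u\leq v$ on $\partial\Omega$ and $m=\max(u-v)>0$. Then there is a rational triple with $\bar V\subset\Omega$ and
\begin{equation}\label{eq:triple}
u-\tfrac m2<g<v\ \text{ on }\partial V,\qquad v(x)<u(x)-\tfrac m2.
\end{equation}
Indeed, we let $V$ cover the compact set $\{u-v\geq m/4\}$, let $g$ approximate $v-m/8$ on $\partial V$, and take $x$ near a maximum point of $u-v$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
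Let $E$ be the set of $\theta\in(0,1)$ for which there are a bounded open set $\Omega$, a subsolution $u\in C(\bar\Omega)$ and a supersolution $v\in C(\bar\Omega)$ of \eqref{eq:eff}, with $u\leq v$ on $\partial\Omega$ and $\max(u-v)>0$. This set depends only on $\Lambda$ and the norms $N_t$. By Theorems \ref{thm:wellposed} and \ref{thm:cons}, the family $u_\eps$ is precompact in $C(\bar\Omega)$, and its limit points as $\eps\to0$ solve \eqref{eq:eff} with boundary values $g$. For $\theta\notin E$ there is at most one such solution, so the whole family converges. The last assertion of Theorem \ref{thm:main} follows from the last assertion of Theorem \ref{thm:comp}.

We now show that $E$ is at most countable. For each rational triple $(V,g,x)$ and each $t\in(0,1)$, fix a limit point $U_t$, as $\eps\to0$, of the solutions of \eqref{eq:eps} with parameter $t$, domain $V$ and data $g$. Then $U_t$ solves \eqref{eq:eff} with parameter $t$, and the family $\{U_t\}$ is precompact in $C(\bar V)$.

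Let $\theta\in E$, let $u$ and $v$ be as in the definition of $E$, and choose a triple satisfying \eqref{eq:triple}. We apply Theorem \ref{thm:comp} in $V$ twice, along convergent subsequences of $U_t$. First we compare $U_t$ with $v$ as $t\downarrow\theta$, and then we compare $u$ with $U_t$ as $t\uparrow\theta$. This gives
\[
\limsup_{t\downarrow\theta}U_t(x)\leq v(x)<u(x)-\tfrac m2\leq\liminf_{t\uparrow\theta}U_t(x).
\]
So there are rational numbers $q$ and $t_1<\theta<t_2$ such that $U_t(x)>q$ for $t\in(t_1,\theta)$ and $U_t(x)<q$ for $t\in(\theta,t_2)$. The data $(V,g,x,q,t_1,t_2)$ determine $\theta$, and they range over a countable set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
Call a pair \emph{regular} if it has the form $(a_\theta,f)$ with $\theta\in(0,1)\setminus E$, where $E$ is the exceptional set of a periodic pair $(a,f)$ and a constant $\Lambda$ with $\Lambda^{-1}<a,f<\Lambda$. Any pair $(b,f)$ equals $(a_{\theta_0},f)$ with $a=b-\theta_0f>0$ for small $\theta_0>0$. So regular pairs are dense, by Theorem \ref{thm:main}.

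Fix a rational triple $(V,g,x)$ and an integer $j\geq1$. Let $\mathcal A$ be the set of pairs for which the solutions in $V$ with data $g$ have two limit points that differ by at least $1/j$ at $x$. Suppose that pairs $(b_n,f_n)\in\mathcal A$ converge to a regular pair $(a_\theta,f)$. For large $n$, the two limit points solve \eqref{eq:eff} for the medium $(b_n-\theta f_n,f_n)$, with parameter $\theta$ and the same $\Lambda$. The norms of these media converge to $N_t$. So if $p_n\to p$, any limit of elements of their sets $K_\theta(p_n)$ lies in $K_\theta(p)$, and viscosity solutions pass to uniform limits. By Theorem \ref{thm:wellposed} we obtain two different solutions of \eqref{eq:eff} for $(a,f)$ with the same boundary values, contrary to $\theta\notin E$. Hence $\mathcal A$ is nowhere dense.

Take a pair outside the countable union of these sets, so that the solutions converge at $x$ for every rational triple. Suppose that, for some domain and boundary data, there are two limit points $u$ and $v$ with $m=\max(u-v)>0$. Choose a triple satisfying \eqref{eq:triple}. By the comparison principle in Theorem \ref{thm:wellposed}, the solutions in $V$ are at least $u(x)-m/2-o(1)$ at $x$ along one sequence, and at most $v(x)+o(1)$ along another. This is a contradiction.
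\end{proof}

\section{A periodic medium that does not homogenize}\label{sec:example}

The medium depends only on $x_d$. Its weight has two valleys of equal depth in each period, and the source takes the values $1$ and $2$ in them. At a given scale, the solution feels only the valley that looks wider. We make the valleys take turns in this role. A competition between two wells also produces nonconvergence in vanishing viscosity limits; see \cite{MNT} and the references there.

\subsection{The medium}
Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. Let $\|y\|$ be the distance from $y\in\R$ to $\Z$. Fix $n_0\geq3$, let $\ell_n=2^{-n^2}$ and $c_n=2^{-n^3}$, and define
\[
\omega_i(y)=\sum_{\substack{n\geq n_0\\ n\equiv i\ (\mathrm{mod}\ 2)}}c_n\,\psi\Big(\frac{\|y-i/2\|}{\ell_n}\Big)\quad(i=0,1),\qquad\omega=\omega_0\,\omega_1.
\]
The series converge with all their derivatives. The function $\omega$ is smooth and $1$-periodic, and $0\leq\omega\leq\omega_i\leq1$. It is even about $0$ and about $1/2$, and vanishes to infinite order at both points. Let $k$ be smooth and $1$-periodic, with $1\leq k\leq2$ and $k=1+i$ where $\|y-i/2\|\leq1/8$. We take
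\[
a=\sqrt{1+\omega}\qquad\text{and}\qquad f=ak,
\]
as functions of the last coordinate. Note that $a\to1$ in $C^\infty$ as $n_0\to\infty$. Finally, we fix $L$ such that
\begin{equation}\label{eq:L}
(L-3)\int_{1/4}^{3/4}\sqrt{\omega(y+i/2)}\,dy\geq3\qquad\text{for }i=0,1.
\end{equation}

\subsection{A profile across the layers}
Let $n$ be large, let $i\in\{0,1\}$ have the parity of $n$, and set
\[
\ell=\ell_n,\qquad\delta=c_{n+2},\qquad\eps=\eps_n:=2^n\delta^{3/2}/\ell.
\]
Then $\eps_n\to0$. From now on we translate $\omega$, $a$ and $k$ so that $y=0$ corresponds to the point $i/2$. Constants do not depend on $n$.

For $|y|\leq\ell$, the terms of $\omega_i$ with index at most $n$ vanish, so $\omega\leq2\delta$. On $[1/16,3/4]$ the factor $\omega_i$ is a positive constant, and the other factor is at least $c_{n+1}$ unless $|y-1/2|<2\ell_{n+1}$. Therefore
\begin{equation}\label{eq:J}
J:=\int_0^{3/4}\frac{\psi(16y)}{\sqrt{\omega+\delta}}\,dy\leq\frac{4\ell_{n+1}}{\sqrt\delta}+\frac C{\sqrt{c_{n+1}}}\leq C4^{-n}\frac\ell{\sqrt\delta}=C2^{-n}\frac\delta\eps.
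\end{equation}

Fix a smooth even function $\vartheta$ that is nondecreasing on $[0,\infty)$, equals $y^2$ near $0$, and equals $1$ for $|y|\geq1$. For $|y|\leq3/4$ define
\[
b(y)=\delta\,\vartheta(y/\ell)-\frac\delta{2J}\int_0^{|y|}\frac{\psi(16y')}{\sqrt{\omega(y')+\delta}}\,dy',\qquad W(y)=\int_0^{|y|}\sqrt{\omega+a^2b}\,dy'.
\]
We have $0<b\leq\delta$ for $y\neq0$, and $b\geq\delta/2$ for $|y|\geq\ell$. Near the origin $W'=y\sqrt{\omega/y^2+a^2\delta/\ell^2}$, so $W$ is smooth. Moreover $0\leq W\leq C$, and
\begin{equation}\label{eq:eik}
1+(W')^2=a^2(1+b).
\end{equation}

We claim that $Q=W'b'/\eps$ satisfies
\begin{equation}\label{eq:Q}
Q\leq C2^{-n}\ \text{ for }|y|\leq\tfrac18,\qquad Q\leq-c\,2^n\ \text{ for }\tfrac18\leq|y|\leq\tfrac34.
\end{equation}
For $|y|\leq\ell$ we have $|W'|\leq2\sqrt\delta$ and $|b'|\leq C\delta/\ell$, so $Q\leq C2^{-n}$. For $|y|\geq\ell$ we have $Q\leq0$. For $|y|\geq1/8$ we have $|W'|\geq\sqrt{(\omega+\delta)/2}$ and $|b'|=\delta/(2J\sqrt{\omega+\delta})$, so the second bound follows from \eqref{eq:J}.

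\subsection{Barriers}
\begin{proof}[Proof of Theorem \ref{thm:fail}]
Write $U_F(x)=Lx_1+\frac F2(1-|x|^2)$, so that $U_F=g$ on $\partial\Omega$. Fix $\eta\in(0,1/2)$ and $\sigma\in\{1,-1\}$, and let $F=1+i-\sigma\eta$. We show that, for large $n$,
\begin{equation}\label{eq:barrier}
\sigma(U_F-u_\eps)\leq C\eps\quad\text{on }\bar\Omega.
\end{equation}
Using both signs gives $|u_{\eps_n}-U_{1+i}|\leq\eta/2+C\eps_n$, which proves the theorem.

Write $x=(x',x_d)$, and let $z=(L/F)e_1\in\R^{d-1}$. Since $F<5/2$, we have $L-5/2\leq F|x'-z|\leq L+5/2$ on $\bar\Omega$. For $j\in\Z$ let $h_j=\eps(j+i/2)$. On the strip $\Sigma_j=\{x\in\bar\Omega:|x_d-h_j|\leq3\eps/4\}$, set
\[
y=\frac{x_d-h_j}\eps,\qquad D_j=|x'-z|+\sigma\eps W(y),\qquad\phi_j=\frac{L^2}{2F}+\frac F2\big(1-h_j^2-D_j^2\big).
\]
These functions are smooth, the strips cover $\bar\Omega$, and
\begin{equation}\label{eq:expand}
\phi_j(x)=U_F(x',h_j)-\sigma\eps F|x'-z|W(y)+O(\eps^2)=U_F(x)+O(\eps).
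\end{equation}

By \eqref{eq:eik}, $|\nabla D_j|=a\sqrt{1+b}$, so $|\nabla\phi_j|/a=FD_j\sqrt{1+b}>0$. Formula \eqref{eq:op} now gives
\[
\sigma\big(\Delta_\infty^w\phi_j+k\big)=\sigma(k-F)-\sigma Fb-\frac{FD_j\,Q}{2a^2(1+b)},
\]
where $a$, $b$, $k$ and $Q$ are evaluated at $y$. For $|y|\leq1/8$ the first term equals $\eta$, so by \eqref{eq:Q} the right side is at least $\eta-C2^{-n}$. For $1/8\leq|y|\leq3/4$ it is at least $c2^n-C$. Hence, for large $n$,
\begin{equation}\label{eq:strict}
\sigma\big(\Delta_\infty^w\phi_j+k\big)>0\quad\text{on }\Sigma_j.
\end{equation}

Choose $j$ and $x\in\Sigma_j$ to maximize $\sigma(\phi_j(x)-u_\eps(x))$. Suppose $|x_d-h_j|=3\eps/4$. Then an adjacent index $j'$ has $|x_d-h_{j'}|=\eps/4$, and \eqref{eq:expand} and \eqref{eq:L} give
\[
\sigma(\phi_{j'}(x)-\phi_j(x))\geq\eps\big(L-\tfrac52\big)\big(W(\tfrac34)-W(\tfrac14)\big)-\tfrac52\eps-C\eps^2\geq\tfrac12\eps-C\eps^2>0.
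\]
This contradicts maximality, so $|x_d-h_j|<3\eps/4$. If $x\in\Omega$, then $\phi_j$ is a test function for $u_\eps$ at $x$, from below if $\sigma=1$ and from above if $\sigma=-1$. The viscosity inequality then contradicts \eqref{eq:strict}. Thus $x\in\partial\Omega$, where $u_\eps=U_F$. By \eqref{eq:expand} the maximum is at most $C\eps$, and \eqref{eq:barrier} follows.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have shown that the $\infty$-Poisson equation with a positive source homogenizes for all but countably many weights in the family $a+\theta f$, assuming only that the weighted distances converge. Unlike the equation without a source, it can fail to homogenize in a smooth periodic medium. The proof of convergence is qualitative and gives no rate. We also do not have a necessary and sufficient condition for a given medium to homogenize. Since the example uses valleys that are flat to infinite order, it is natural to ask whether every real-analytic periodic medium does.

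\begin{thebibliography}{99}

\bibitem{AS} S.~N. Armstrong and C.~K. Smart. A finite difference approach to the infinity Laplace equation and tug-of-war games. \emph{Trans. Amer. Math. Soc.} 364 (2012), 595--636.

\bibitem{ASo} S.~N. Armstrong and P.~E. Souganidis. Stochastic homogenization of $L^\infty$ variational problems. \emph{Adv. Math.} 229 (2012), 3508--3535.

\bibitem{Ar} G. Aronsson. Extension of functions satisfying Lipschitz conditions. \emph{Ark. Mat.} 6 (1967), 551--561.

\bibitem{Ba} E. Bates. Empirical measures, geodesic lengths, and a variational formula in first-passage percolation. \emph{Mem. Amer. Math. Soc.} 293 (2024).

\bibitem{BGP} A. Briani, A. Garroni and F. Prinari. Homogenization of $L^\infty$ functionals. \emph{Math. Models Methods Appl. Sci.} 14 (2004), 1761--1784.

\bibitem{Cal} E. Calabi. An extension of E. Hopf's maximum principle with an application to Riemannian geometry. \emph{Duke Math. J.} 25 (1958), 45--56.

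\bibitem{Ca} P. Cardaliaguet. Ergodicity of Hamilton--Jacobi equations with a noncoercive nonconvex Hamiltonian in $\R^2/\Z^2$. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 837--856.

\bibitem{Cr} M.~G. Crandall. A visit with the $\infty$-Laplace equation. In \emph{Calculus of Variations and Nonlinear Partial Differential Equations}, Lecture Notes in Math. 1927, Springer, 2008, 75--122.

\bibitem{CEG} M.~G. Crandall, L.~C. Evans and R.~F. Gariepy. Optimal Lipschitz extensions and the infinity Laplacian. \emph{Calc. Var. Partial Differential Equations} 13 (2001), 123--139.

\bibitem{CGW} M.~G. Crandall, G. Gunnarsson and P. Wang. Uniqueness of $\infty$-harmonic functions and the eikonal equation. \emph{Comm. Partial Differential Equations} 32 (2007), 1587--1615.

\bibitem{CIL} M.~G. Crandall, H. Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

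\bibitem{HW} J.~M. Hammersley and D.~J.~A. Welsh. First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory. In \emph{Bernoulli--Bayes--Laplace Anniversary Volume}, Springer, 1965, 61--110.

\bibitem{Is} H. Ishii. Degenerate parabolic PDEs with discontinuities and generalized evolutions of surfaces. \emph{Adv. Differential Equations} 1 (1996), 51--72.

\bibitem{Je} R. Jensen. Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient. \emph{Arch. Rational Mech. Anal.} 123 (1993), 51--74.

\bibitem{LW} G. Lu and P. Wang. A PDE perspective of the normalized infinity Laplacian. \emph{Comm. Partial Differential Equations} 33 (2008), 1788--1817.

\bibitem{Ma} R. Ma\~n\'e. Generic properties and problems of minimizing measures of Lagrangian systems. \emph{Nonlinearity} 9 (1996), 273--310.

\bibitem{MNT} H. Mitake, P. Ni and H.~V. Tran. Vanishing discount and viscosity selection problems for mechanical Hamilton--Jacobi equations. arXiv:2609.24009.

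\bibitem{MS} P.~S. Morfe and P.~E. Souganidis. Comparison principles for second-order elliptic/parabolic equations with discontinuities in the gradient compatible with Finsler norms. arXiv:2110.09377.

\bibitem{PSSW} Y. Peres, O. Schramm, S. Sheffield and D.~B. Wilson. Tug-of-war and the infinity Laplacian. \emph{J. Amer. Math. Soc.} 22 (2009), 167--210.

\bibitem{Zi} B. Ziliotto. Stochastic homogenization of nonconvex Hamilton--Jacobi equations: a counterexample. \emph{Comm. Pure Appl. Math.} 70 (2017), 1798--1809.

\end{thebibliography}
\end{document}
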